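\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ou}{\overline{\mathbf{u}}}
\newcommand{\norm}[1]{{\left\Vert #1 \right\Vert}}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}

\begin{document}
\baselineskip=18pt

\title[A Short Proof of Liouville-Type Theorems]{A Short Proof of Refined Liouville-Type Theorems for the Stationary Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Yang proved two Liouville-type theorems for stationary Navier--Stokes flows in $\R^3$ whose $L^p$ norms on annuli of radius $\rho$ grow no faster than $\rho^{2/p-1/3} g(\rho)^{3/p-1}$.
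We obtain both from one short argument, which averages the energy identity over spheres and evaluates the result along a suitable sequence of radii.
It uses no iteration, no cut-off function, and no a priori bound for the energy.
It also shows that two of the three conditions imposed on $g$ can be omitted.
\\
\\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35B53, 76D03
\\
\noindent{\bf keywords:} Navier--Stokes equations, Liouville-type theorem, Saint-Venant estimate
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Let a smooth velocity field $\bu$ and a smooth pressure $\pi$ satisfy the stationary Navier--Stokes equations
\begin{equation}
\label{E11}
-\Delta \bu + (\bu \cdot \na) \bu + \na \pi = 0,
\qquad
\na \cdot \bu = 0
\qquad \text{in } \R^3.
\end{equation}
This note concerns growth conditions at infinity that force $\bu$ to vanish.
We write $B(r)$ for the open ball of radius $r$ about the origin, and $A(r,R) = \{x \in \R^3 : r < |x| < R\}$.

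The classical sufficient condition is $\bu \in L^{9/2}(\R^3)$, due to Galdi \cite[Theorem X.9.5]{Galdi}.
Seregin and Wang \cite{SW} gave conditions on norms over large annuli.
Tsai \cite{Tsai} showed that $\bu = 0$ when
\begin{equation}
\label{E12}
\liminf_{\rho \to \infty} \frac{\norm{\bu}_{L^p(A(\rho,2\rho))}}{\rho^{\frac{2}{p}-\frac{1}{3}}}
\end{equation}
is zero for some $\frac{12}{5} \le p \le 3$.
By a theorem of Cho, Neustupa, and Yang \cite{CNY}, it is enough that \eqref{E12} be finite for some $\frac32 < p < 3$.
Cho and Yang then allowed an extra factor $g(\rho)^{3/p-1}$ in an upper limit version of this condition, first with $g = \log$ in \cite{CY1} and then with a general $g$ in \cite{CY2}.

In \cite{CY2}, the function $g$ is required to be non-decreasing, to satisfy $\rho^{-1/3} g(\rho) \to 0$, and to have a divergent integral as below.
We keep only the last requirement.

\begin{assumption}
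\label{A1}
The function $g : [1,\infty) \to [1,\infty)$ is measurable, and
\begin{equation}
\label{E13}
\int_1^\infty \frac{d\rho}{\rho\, g(\rho)} = \infty.
\end{equation}
\end{assumption}

The following statements therefore contain Theorems 1 and 2 of \cite{CY2}.

\begin{theorem}
\label{T1}
A smooth solution $\bu$ of \eqref{E11} with $\na \bu \in L^2(\R^3)$ vanishes identically if
\begin{equation}
\label{E14}
\limsup_{\rho \to \infty} \frac{\norm{\bu}_{L^p(A(\theta \rho, \theta^{-1} \rho))}}{\rho^{\frac{2}{p}-\frac{1}{3}} g(\rho)^{\frac{3}{p}-1}} < \infty
\end{equation}
for some $0 < \theta < 1$, some $1 \le p < 3$, and some $g$ as in Assumption \ref{A1}.
\end{theorem}

\begin{theorem}
\label{T2}
A smooth solution $\bu$ of \eqref{E11} vanishes identically if \eqref{E14} holds for some $0 < \theta < 1$, some $\frac32 < p < 3$, and some $g$ as in Assumption \ref{A1}.
\end{theorem}

\begin{remark}
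Since $g$ need not be monotone, Theorem \ref{T2} also implies the result of \cite{CNY} quoted above.
Suppose that the quotient in \eqref{E12} is bounded along a sequence $r_k \to \infty$.
Take $\theta = 2^{-1/4}$ and
\[
g(\rho) = 1 + \Big( \rho^{\frac13-\frac2p} \norm{\bu}_{L^p(A(\theta \rho, \theta^{-1} \rho))} \Big)^{\frac{p}{3-p}},
\]
so that \eqref{E14} holds automatically.
For $2^{1/4} r_k \le \rho \le 2^{3/4} r_k$, the annulus $A(\theta\rho,\theta^{-1}\rho)$ lies in $A(r_k,2r_k)$.
Thus $g$ is uniformly bounded on these intervals, and \eqref{E13} follows.
\end{remark}

In \cite{CY2}, Theorem \ref{T1} is proved by an iterated Caccioppoli inequality and a summation over annuli.
Theorem \ref{T2} is then reduced to it through a differential inequality.
That reduction uses an a priori energy bound obtained by a second iteration, an approximation of a Lipschitz cut-off, lower bounds for $\bu$ on annuli, and separate estimates in three ranges of $p$.

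Two observations remove these steps.
First, the viscous term need not be bounded by the same power of the annular energy as the cubic term.
Any power below one will do, and measuring $\na \bu$ in $L^{3/2}$ gives the power $\frac34$ for every $p$.
Second, the energy inequality is needed only along one sequence of radii.
Condition \eqref{E13} alone supplies a sequence along which all its terms are negligible, whether or not the total energy is finite.

The underlying method is not new.
Comparing a radially averaged energy with its derivative is the Saint-Venant technique used by Ladyzhenskaya and Solonnikov \cite{LS}.
Bang and Yang \cite{BY} applied it to \eqref{E11} under conditions on a potential of $\bu$, and Cho and Yang adapted it to $L^p$ conditions.
The use of Bogovski\u{\i}'s theorem on annuli follows \cite{Tsai}, and the interpolation in Lemma \ref{L3} is that of \cite{CY1,CY2}.
Our choice of radii is a variant of Borel's growth lemma from value distribution theory (see \cite[Chapter 2]{Hayman}).
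For logarithmic criteria for related systems, see \cite{Zhang,ZZ}.

The paper is arranged as follows.
Section \ref{S2} defines the averaged energy and recalls the two classical inequalities on which we rely.
Section \ref{S3} contains two estimates on a single annulus, and Section \ref{S4} deduces both theorems from them.

\section{Preliminaries}
\label{S2}

Fix $0 < \theta < 1$.
The following conventions apply from now on.
\begin{itemize}
\item
$A_\rho = A(\theta\rho, \theta^{-1}\rho)$. Its volume $|A_\rho|$ is a constant multiple of $\rho^3$.
\item
$\norm{f}_q$ is the norm of $f$ in $L^q(A_\rho)$, and $\overline f$ is the mean of $f$ over $A_\rho$.
By H\"older's inequality, for $1 \le q < \infty$,
\begin{equation}
\label{E21}
|\overline f| \le |A_\rho|^{-1/q} \norm{f}_q,
\qquad
\norm{f - \overline f}_q \le 2 \norm{f}_q.
\end{equation}
\item
$a \lesssim b$ means $a \le Cb$ with $C$ independent of $\rho$.
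\end{itemize}

Define the energy in a ball, its radial average, and the energy in the annulus by
\[
E(r) = \int_{B(r)} |\na \bu|^2,
\qquad
F(\rho) = \int_{\theta\rho}^{\theta^{-1}\rho} E(r) \, \frac{dr}{r},
\qquad
D(\rho) = \int_{A_\rho} |\na \bu|^2.
\]
As $E$ is continuous, $F$ is of class $C^1$, and
\begin{equation}
\label{E22}
\rho F'(\rho) = E(\theta^{-1}\rho) - E(\theta\rho) = D(\rho).
\end{equation}
As $E$ is non-decreasing,
\begin{equation}
\label{E23}
2 |\log\theta| \, E(\theta\rho) \le F(\rho) \le 2 |\log\theta| \, E(\theta^{-1}\rho).
\end{equation}

The next lemma consists of Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{Galdi} and the Poincar\'e--Sobolev inequality \cite[Theorem 3.15]{Giusti}.
Both hold on every bounded connected Lipschitz domain in $\R^3$.
Both estimates are invariant under dilations, so the constants for $A_1$ serve for every $A_\rho$.

\begin{lemma}
\label{L1}
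There is a constant $C_\theta$ with the following properties for all $\rho > 0$.
\begin{enumerate}
\item
Each $h \in L^3(A_\rho)$ with $\overline h = 0$ is the divergence of a vector field $\bw \in W^{1,3}_0(A_\rho)$ with $\norm{\na \bw}_3 \le C_\theta \norm{h}_3$.
\item
Each $f \in W^{1,2}(A_\rho)$ satisfies $\norm{f - \overline f}_6 \le C_\theta \norm{\na f}_2$.
\end{enumerate}
\end{lemma}

\section{Energy estimates}
\label{S3}

The equations enter only through the following lemma.

\begin{lemma}
\label{L2}
Every smooth solution of \eqref{E11} satisfies, for all $\rho > 0$,
\[
F(\rho) \lesssim \rho^{-1} \norm{\bu}_3^3 + \big( \rho^{-\frac13} D(\rho) \big)^{\frac34}.
\]
\end{lemma}

\begin{proof}
Fix $\rho$, and subtract a constant from $\pi$ so that $\overline\pi = 0$.
Apply Lemma \ref{L1}(1) to $h = f - \overline f$, where $f = |\pi|^{1/2} \operatorname{sgn} \pi$.
By \eqref{E21}, the resulting field satisfies $\norm{\na \bw}_3 \lesssim \norm{\pi}_{3/2}^{1/2}$.
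Testing \eqref{E11} with $\bw$, we find
\[
\norm{\pi}_{3/2}^{3/2}
= \int_{A_\rho} \pi \, \na \cdot \bw
= \sum_{i,j} \int_{A_\rho} (\partial_j u_i - u_i u_j) \, \partial_j w_i
\lesssim \big( \norm{\na \bu}_{3/2} + \norm{\bu}_3^2 \big) \norm{\pi}_{3/2}^{1/2}.
\]
Hence
\begin{equation}
\label{E31}
\norm{\pi}_{3/2} \lesssim \norm{\na \bu}_{3/2} + \norm{\bu}_3^2.
\end{equation}

The scalar product of \eqref{E11} with $\bu$ is the identity
\[
|\na \bu|^2 = \na \cdot \Big( \tfrac12 \na |\bu|^2 - \big( \tfrac12 |\bu|^2 + \pi \big) \bu \Big),
\]
so the divergence theorem gives
\[
E(r) \le \int_{\partial B(r)} |\bu| \big( |\na \bu| + |\bu|^2 + |\pi| \big) \, dS.
\]
Integrate against $dr/r$ over $(\theta\rho, \theta^{-1}\rho)$.
By H\"older's inequality, \eqref{E31}, and Young's inequality,
\[
F(\rho)
\le \frac{1}{\theta\rho} \norm{\bu}_3 \big( \norm{\na \bu}_{3/2} + \norm{\bu}_3^2 + \norm{\pi}_{3/2} \big)
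\lesssim \rho^{-1} \norm{\bu}_3^3 + \rho^{-1} \norm{\na \bu}_{3/2}^{3/2}.
\]
Finally, $\norm{\na \bu}_{3/2}^{3/2} \le |A_\rho|^{1/4} D(\rho)^{3/4} \lesssim \rho^{3/4} D(\rho)^{3/4}$.
\end{proof}

The growth condition controls the cubic term.
For $1 \le p < 3$, put
\[
\alpha = \frac{9-3p}{6-p} > 0,
\qquad
\beta = \frac9p - 3 > 0.
\]
Note that $\alpha < 1$ exactly when $p > \frac32$.

\begin{lemma}
\label{L3}
If \eqref{E14} holds with $1 \le p < 3$, then for all large $\rho$,
\[
\rho^{-1} \norm{\bu}_3^3 \lesssim \big( g(\rho) D(\rho) \big)^{\alpha} + \big( \rho^{-\frac13} g(\rho) \big)^{\beta}.
\]
\end{lemma}

\begin{proof}
We have $\norm{\bu}_3^3 \lesssim \norm{\bu - \ou}_3^3 + \rho^3 |\ou|^3$.
Interpolating $L^3$ between $L^p$ and $L^6$, and then using \eqref{E21}, Lemma \ref{L1}(2), and \eqref{E14}, we get
\[
\norm{\bu - \ou}_3^3
\le \norm{\bu - \ou}_p^{\frac{3p}{6-p}} \norm{\bu - \ou}_6^{2\alpha}
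\lesssim \norm{\bu}_p^{\frac{3p}{6-p}} D(\rho)^{\alpha}
\lesssim \rho \, g(\rho)^{\alpha} D(\rho)^{\alpha}.
\]
For the mean, \eqref{E21} and \eqref{E14} give
\[
\rho^3 |\ou|^3
\lesssim \rho^{3-\frac9p} \norm{\bu}_p^3
\lesssim \rho^{2-\frac3p} g(\rho)^{\beta}
= \rho \, \big( \rho^{-\frac13} g(\rho) \big)^{\beta}.
\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
\label{S4}

Let $H = 1 + F$.
There is an exponent $s > 1$ such that
\begin{equation}
\label{E41}
H^{s\alpha} + H^{3s/4} \lesssim H.
\end{equation}
In Theorem \ref{T1}, $H$ is bounded by \eqref{E23}, so any $s > 1$ works.
In Theorem \ref{T2}, we have $\alpha < 1$ and take $s = \min\{ \frac1\alpha, \frac43 \}$.
The rest of the proof is the same for both theorems.

\medskip
\noindent
\textbf{Choice of radii.}
Set
\[
\ep(\rho) = g(\rho) \left( \frac{D(\rho)}{H(\rho)^s} + \rho^{-\frac13} \right).
\]
By \eqref{E22} and $H \ge 1$,
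\[
\int_1^\infty \ep(\rho) \, \frac{d\rho}{\rho\, g(\rho)}
= \int_1^\infty \left( \frac{H'(\rho)}{H(\rho)^s} + \rho^{-\frac43} \right) d\rho
\le \frac{1}{s-1} + 3.
\]
In view of \eqref{E13}, $\ep$ cannot stay above a positive constant near infinity.
Hence there are radii $\rho_k \to \infty$ with $\ep_k := \ep(\rho_k) \to 0$.

\medskip
\noindent
\textbf{Conclusion.}
Since $g \ge 1$, at $\rho = \rho_k$ we have
\[
\rho^{-\frac13} D \le g D \le \ep_k H^s,
\qquad
\rho^{-\frac13} g \le \ep_k.
\]
For large $k$, Lemmas \ref{L2} and \ref{L3} together with \eqref{E41} therefore yield
\begin{align*}
F(\rho_k)
&\lesssim \big( \ep_k H(\rho_k)^s \big)^{\alpha} + \ep_k^{\beta} + \big( \ep_k H(\rho_k)^s \big)^{\frac34} \\
&\lesssim \big( \ep_k^{\alpha} + \ep_k^{\beta} + \ep_k^{3/4} \big) \big( 1 + F(\rho_k) \big).
\end{align*}
Thus $F(\rho_k)/(1+F(\rho_k)) \to 0$, that is, $F(\rho_k) \to 0$.
By \eqref{E23}, $E(\theta\rho_k) \to 0$, so $\na \bu = 0$ and $\bu$ is constant.
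Lemma \ref{L3}, now with $D = 0$, gives $\rho_k^2 |\bu|^3 \lesssim \ep_k^{\beta} \to 0$.
Hence $\bu = 0$.
\qed

\end{document}
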